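\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\e}{\mathbf{e}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vt}{\vartheta}
\newcommand{\tit}{\tilde\tau}
\newcommand{\Aop}{A^{({\rm op})}}
\newcommand{\Atop}{\tilde A^{({\rm op})}}
\newcommand{\Acl}{A^{({\rm cl})}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{A KLT formula for complete genus-one string amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}
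\maketitle

\section*{Abstract}

\noindent We express the $n$-point genus-one closed string amplitude, integrated over the marked points \emph{and} over the modulus of the torus, as a bilinear form in $(n-1)!$ planar open string amplitudes, each integrated over the modulus of its own cylinder. The two copies share only the loop momentum. The kernel is an explicit trigonometric function, an affine version of the genus-zero momentum kernel. We prove the formula in dimensional regularization for every~$n$, both for Euclidean momenta and, in a modified form, for complex and on-shell momenta.

\section{Introduction}

\noindent Fix integers $n\ge2$ and $d\ge n$, put $r=n-1$, and let $\K$ be the space of $n$-tuples $k=(k_1,\dots,k_n)$ of vectors in $\C^d$ with sum~$0$. Using the standard bilinear form on $\C^d$, set $s_{jh}=-k_j\cdot k_h$. For $z\in\C^r$ write $z_n=0$, $z_{jh}=z_j-z_h$ and $k[z]=\sum z_jk_j$, and for $J\subset\{1,\dots,r\}$ write $k_J=\sum_{j\in J}k_j$. With $\e(x)=e^{2\pi ix}$ and $\vt=\theta_1/\eta$, the quotient of the odd Jacobi theta function by the Dedekind function, define
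\begin{equation}\label{phi}
\phi(z,\tau|\ell)\;=\;R(z,\tau,\ell)\;e^{\pi i\tau\ell^2}\,\e(\ell\cdot k[z])\prod_{1\le j<h\le n}\vt(z_{jh},\tau)^{-s_{jh}} .
\end{equation}
This is the chiral integrand of genus-one string theory~\cite{DP88}. The vector $\ell$ is the loop momentum, and the \emph{correlator} $R$ encodes the theory and the external states. Its required properties are listed in Section~\ref{SSec:Corr}; on a first reading one can take $R=1$ and $d=2n+2$. A second correlator $\tilde R$ gives a second integrand $\tilde\phi$, and a tilde will mark the objects built from it.

Two kinds of amplitudes are attached to these integrands. For a permutation $\rho\in\mathfrak S_r$ let $\Delta_\rho=\{0<x_{\rho(1)}<\dots<x_{\rho(r)}<1\}$. The planar \emph{open string} amplitudes and the \emph{closed string} amplitude are
\begin{align}
\Aop(\rho|\ell)&\;=\;\int_0^\infty\eta(it)^{2\mu}\int_{\Delta_\rho}\phi(x,it|\ell)\,dx\,dt\,,\label{Aop}\\
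\Acl&\;=\;\int_\F|\eta(\tau)|^{4\mu}\int_{(\C/(\Z\tau+\Z))^r}\int\phi(z,\tau|\ell)\,\tilde\phi(\bar z,-\bar\tau|-\ell)\;d^D\ell\;d^2z\;d^2\tau\,.\label{Acl}
\end{align}
Here $\F$ is the standard fundamental domain of $\mathrm{SL}_2(\Z)$, and $d^2z$ and $d^2\tau$ are Lebesgue measures. The parameter $\mu$ is a modular invariant infrared regulator, which changes the dimension from $d$ to $D=d-2\mu$. The amplitudes of string theory are the values at $\mu=0$, and in general they exist only by analytic continuation~\cite{DP95}.

At genus zero, Kawai, Lewellen and Tye~\cite{KLT} wrote every closed string amplitude as a bilinear form in open string amplitudes, with a kernel made of sines. Zagier and Zerbini~\cite{ZZ} found an identity of this shape for the leading terms at the cusp of two-point genus-one integrals, and pointed to the search for a KLT formula beyond genus zero as a central open problem. Since then Stieberger~\cite{St1,St2} has given genus-one double copy formulas for the integral over the marked points. Twisted period relations for one moving point have been established at genus one~\cite{GP,BPRR,MS} and at higher genus~\cite{PRR}. In all of these works the complex structure is fixed, so that the two open string factors remain tied together under the closed string integral over~$\tau$. Our aim is to remove this integral.

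To describe the kernel, let $\rho,\sigma\in\mathfrak S_r$. Put $c_{jh}=1$ if $h$ precedes $j$ in $\rho$ and follows it in $\sigma$, put $c_{jh}=-1$ in the opposite case, and put $c_{jh}=0$ otherwise (in particular if $h=n$). For $\nu\in\Z_{\ge1}^r$, with $\nu_n=0$, let
\begin{equation}\label{pj}
p_j\;=\;\sum_{h\ne j}s_{jh}\,\max(0,\nu_j-\nu_h+c_{jh})\qquad(1\le j\le r),
\end{equation}
and define
\begin{equation}\label{S}
S(\rho,\sigma|\ell)\;=\;\sum_{\nu\in\Z_{\ge1}^r}\e(\ell\cdot k[\nu])\,\prod_{j=1}^r\sin\pi p_j\,.
\end{equation}
The series sums to a rational function of the $\e(\ell\cdot k_j)$ and $e^{\pi is_{jh}}$ (Lemma~\ref{LemKernel}). The product of sines for $\nu=(1,\dots,1)$ is the genus-zero momentum kernel of~\cite{BDSV} for $n+2$ points, and the other terms extend it from permutations to affine permutations. We also need the constant
\begin{equation}\label{mass}
m^2\;=\;2\kappa+\frac16\Big(\mu-\sum_{j<h}s_{jh}\Big),\qquad\text{where}\quad R(z,\tau+1,\ell)=\e(\kappa)\,R(z,\tau,\ell).
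\end{equation}
Finally, we call $k$ \emph{regular} if no $k_J$ with $J\neq\emptyset$ vanishes and the integrals of $\phi$ and $\tilde\phi$ over the simplices $\Delta_\rho$ have no pole at~$k$ (Section~\ref{SSec:Cyl}).

\begin{thmA}
Let $(R,\tilde R)$ be a modular pair of correlators. Let $k$ be real and regular, with $k_1,\dots,k_r$ linearly independent, and let $\varepsilon\in\R^d$ satisfy $|\varepsilon|\le1$ and $\varepsilon\cdot k_j>0$ for $j\le r$. Then for all sufficiently large $\mu$
\begin{equation}\label{main}
\Acl\;=\;\frac16\int\limits_{\im\ell=\varepsilon}\sin\pi(\ell^2+m^2)\sum_{\rho,\sigma\in\mathfrak S_r}\Aop(\rho|\ell)\;S(\rho,\sigma|\ell)\;\Atop(\sigma|-\ell)\;d^D\ell\,,
\end{equation}
and the integral converges absolutely.
\end{thmA}

Thus the integration over the moduli space of tori leaves a single trace, the factor $\frac16\sin\pi(\ell^2+m^2)$, which is the same for every~$n$.

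Massless momenta are never real and Euclidean, and for them~\eqref{main} can fail (Section~\ref{SSec:Two}). The remedy is to expand the sines into exponentials and give each term its own loop momentum. For $J\subset\{1,\dots,r\}$ put $\epsilon_j=-1$ if $j\in J$ and $\epsilon_j=1$ otherwise, and let
\begin{equation}\label{SJ}
S_J(\rho,\sigma|\ell)\;=\;\sum_{\nu\in\Z_{\ge1}^r}\e(\ell\cdot k[\nu])\,\prod_{j=1}^r\frac{\epsilon_j\,e^{\pi i\epsilon_jp_j}}{2i}\,,\qquad\text{so that}\quad\sum_JS_J=S.
\end{equation}
Write $W_J(\ell)$ for the integrand of~\eqref{main} with $S$ replaced by $S_J$.

\begin{thmB}
Let $(R,\tilde R)$ be a modular pair of correlators and $\B\subset\K$ a large ball centred at~$0$. For all sufficiently large $\mu$ the amplitude $\Acl$ continues meromorphically to~$\B$. At every regular $k\in\B$ the poles of the kernels cancel in $\sum_JW_J(\ell+k_J)$, and
\begin{equation}\label{mainB}
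\Acl\;=\;\frac16\int\limits_{\im\ell=0}\ \sum_{J\subset\{1,\dots,r\}}W_J(\ell+k_J)\;d^D\ell\,,
\end{equation}
where the integral converges absolutely.
\end{thmB}

We prove Theorem~B first, in two steps. In Section~\ref{Sec:Points} we split the integral over the marked points, allowing the two copies to have independent moduli. Instead of rotating the imaginary parts of the points as in~\cite{KLT,St1}, we shear one copy of the torus against the other. This produces only cycles that are invariant under $\tau\mapsto\tau+1$, and it shows that the result is entire in~$\ell$. In Section~\ref{Sec:Modulus} we split the integral over $\tau$. The tool here is not new. It is Haberland's formula for the Petersson product~\cite{Hab,KZ}, in the version for general modular integrals found by Baccianti, Chandra, Eberhardt, Hartman and Mizera~\cite{BCEHM}. By itself that formula separates the two contours but not the integrand. The two properties obtained in the first step are what allow us to separate the integrand too, and to perform the integral over $\ell$ last.

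We end with a word on the physical scope. For $R=\tilde R=1$ the amplitude $\Acl$ generates the integrals over moduli space of all modular graph functions with $n$ vertices, and for $n=4$ it is the Type~II four-graviton amplitude. In this case $\mu$ need not be large. For Euclidean momenta it merely supplies a mass $m$, which can be sent to~$0$, and for complex momenta any $\mu>0$ will do at low energies (Theorem~\ref{ThmSmall}). Other correlators are discussed in the appendix. We do not claim that~\eqref{mainB} converges on shell at $\mu=0$: as with Feynman integrals, the physical amplitude is reached by continuation in the dimension. Our method is also specific to genus one.

\section{Chiral integrands and the momentum kernel}

\noindent Throughout, $y=\im\tau$, $q=\e(\tau)$ and $H(\tau)=y+1/y$. The letters $C$ and $c$ denote positive constants that may change from line to line. Momentum conservation gives
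\begin{equation}\label{square}
k[z]^2\;=\;\sum_{j<h}s_{jh}\,z_{jh}^2\,.
\end{equation}
We will also use the elementary fact that for given $C$ and $c$ there is a $C'$ with
\begin{equation}\label{elem}
-\pi tX^2+C(1+t)X\;\le\;C'(t+1/t)-cX\qquad(t>0,\ X\ge0).
\end{equation}

\subsection{Correlators}\label{SSec:Corr}

A \emph{correlator} is a polynomial $R(z,\tau,\ell)$ in $\ell\in\C^d$ and $k\in\K$, whose coefficients are meromorphic functions of $(z,\tau)\in\C^r\times\HH$, with the following properties.
\begin{itemize}
\item[(R1)] For some even $N\ge0$ the coefficients of $R\prod_{j<h}\vt(z_{jh},\tau)^N$ are holomorphic, and are $O(e^{CH(\tau)})$ in the region $|\im z_j|\le y$.
\item[(R2)] The function $R$ is $1$-periodic in each $z_j$, the substitution $z_j\mapsto z_j+\tau$ has the same effect on it as $\ell\mapsto\ell+k_j$, and $R(z,\tau+1,\ell)=\e(\kappa)R(z,\tau,\ell)$ for some $\kappa\in\R$.
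\end{itemize}
The shift property is known as homology invariance~\cite{DP88,MaSch}. We use the same $N$ for $R$ and $\tilde R$.

The $s_{jh}$ with $j<h$ can take arbitrary values, so
\[
\U\;=\;\{k\in\K\;:\;\re s_{jh}<-N-2\ \text{ for all } j<h\}
\]
is a non-empty open set. For $k\in\U$ the vectors $k_1,\dots,k_r$ are linearly independent, because by~\eqref{square} their Gram matrix has negative definite real part. For such $k$ put
\[
I(\tau)\;=\;\int_{(\C/(\Z\tau+\Z))^r}\int_{\R^d}\phi(z,\tau|\ell)\,\tilde\phi(\bar z,-\bar\tau|-\ell)\,d\ell\,d^2z\,,
\]
where the powers of $\vt$ combine to $|\vt(z_{jh},\tau)|^{-2s_{jh}}$. The pair $(R,\tilde R)$ is called \emph{modular} if $y^2I(\tau)$ is invariant under $\mathrm{SL}_2(\Z)$ for all $k\in\U$.

A $D$-dimensional loop momentum consists of a vector $\ell\in\C^d$ and a number $\lambda\ge0$, the square of its component in the remaining $-2\mu$ dimensions. In~\eqref{phi}, \eqref{main} and~\eqref{mainB} we understand $\ell^2$ to include $\lambda$, and nothing else depends on~$\lambda$. As usual in dimensional regularization,
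\begin{equation}\label{dimreg}
\int f\,d^D\ell\;=\;\frac{\pi^{-\mu}}{\Gamma(M-\mu)}\int_{\R^d}\int_0^\infty\lambda^{M-\mu-1}\,(-\partial_\lambda)^Mf\;d\lambda\,d\ell
\end{equation}
for any integer $M>\re\mu$, with $\R^d$ replaced by $\R^d+i\varepsilon$ in~\eqref{main}. Absolute convergence refers to this integral. The operation in $\lambda$ sends $e^{-\pi a\lambda}$ to $a^\mu$ if $\re a>0$. Hence for $k\in\U$ the definition~\eqref{Acl} reads
\begin{equation}\label{Acl2}
\Acl\;=\;\int_\F\big(2y\,|\eta(\tau)|^4\big)^\mu\,I(\tau)\,d^2\tau\,.
\end{equation}
For other $k$ we define $\Acl$ by meromorphic continuation from~$\U$. From now on $\lambda$ is displayed whenever it occurs.

\subsection{The cylinder integrals}\label{SSec:Cyl}

For real $x\notin\Z$ we interpret $\vt(x,\tau)^{-s}$ as $e^{-sL(x,\tau)}$, where
\[
L(x,\tau)\;=\;\frac{\pi i\tau}6+\log|2\sin\pi x|+\sum_{a\ge1}\Big(\log\big(1-q^a\e(x)\big)+\log\big(1-q^a\e(-x)\big)\Big).
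\]
This function is even and $1$-periodic in $x$, and equals $\log|\vt|$ for $\tau\in i\R^+$. Put $P(\rho,\tau|\ell)=\int_{\Delta_\rho}\phi(x,\tau|\ell)\,dx$. From the definitions,
\begin{align}
\phi(x+\nu,\tau|\ell)&\;=\;\e(\ell\cdot k[\nu])\;\phi(x,\tau|\ell)\qquad(\nu\in\Z^r),\label{perx}\\
\eta(\tau\pm1)^{2\mu}P(\rho,\tau\pm1|\ell)&\;=\;e^{\pm\pi i(\ell^2+m^2)}\;\eta(\tau)^{2\mu}P(\rho,\tau|\ell).\label{pertau}
\end{align}

\begin{lemma}\label{LemCyl}
The function $P(\rho,\tau|\ell)$ continues meromorphically to $\K\times\C^d$. For every ball $\B\subset\K$ there is a non-zero polynomial $b(k)$, independent of $\tau$, such that $bP$ is holomorphic on $\B\times\C^d$. For every $c>0$ there is a $C$ with
\[
|b(k)\,P(\rho,it|\ell)|\;\le\;e^{CH(it)-c|\ell|}\qquad(k\in\B,\ t>0,\ |\im\ell|\le c).
\]
\end{lemma}

\begin{proof}
Write $\phi=\varphi\prod|2\sin\pi x_{jh}|^{-s_{jh}-N}$. By (R1) and the product formula for $\vt$, the factor $\varphi$ is holomorphic for $|\im x_j|\le y/4$. For $\tau=it$ and bounded $|\im x_j|\le\min(1,t/4)$ it is at most $\exp\big(CH(it)-\pi t|\ell|^2+C(1+t)|\ell|\big)$. By~\eqref{elem} and Cauchy's inequalities, any fixed derivative of $\varphi$ satisfies a bound of the asserted form on~$\Delta_\rho$.

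Now subdivide $\Delta_\rho$ barycentrically. On a piece with vertices $v_0,\dots,v_r$, ordered by the dimension of the corresponding face, use the coordinates $x=v_0+\sum_{a=1}^r t_1\cdots t_a(v_a-v_{a-1})$ with $t\in[0,1]^r$. A non-zero affine function that is non-negative on $\Delta_\rho$ becomes a monomial in the $t_a$ times a positive analytic function. The same therefore holds for each $|\sin\pi x_{jh}|$. Finitely many integrations by parts in the $t_a$ continue the integral to~$\B$. They involve finitely many derivatives of $\varphi$ and produce denominators that are affine functions of the $s_{jh}$. We take $b$ to be their product.
\end{proof}

We choose one $b$ for both $P$ and $\tilde P$. The precise meaning of \emph{regular} is that $k_J\ne0$ for all $J\ne\emptyset$, and that $k$ has a neighbourhood on which $P$ and $\tilde P$ are holomorphic for all $\rho$, $\tau$ and~$\ell$. Near such a point the maximum principle lets us omit $b$ from the estimate, at the cost of a constant factor. Since $\eta(it)=O(e^{-cH(it)})$, the amplitude
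\[
\Aop(\rho|\ell)\;=\;\int_0^\infty\eta(it)^{2\mu}\,e^{-\pi t\lambda}\,P(\rho,it|\ell)\,dt
\]
then converges for large $\mu$ when $\im\ell$ is bounded. It decays exponentially in $|\ell|+\sqrt\lambda$, and so do its derivatives in~$\lambda$.

\subsection{Summing the kernel}

For $I,J\subset\{1,\dots,r\}$ with $I\ne\emptyset$ let
\[
X_{I,J}(\ell)\;=\;\exp\Big(2\pi i\,\ell\cdot k_I+\pi i\sum_{j\in I,\ h\notin I}\epsilon_js_{jh}\Big),
\]
where $h$ is allowed to be $n$. Every $\nu\in\Z_{\ge1}^r$ can be written uniquely as $\sum_aN_a\mathbf 1_{I_a}$ with $N_a\ge1$ and a flag $\{1,\dots,r\}=I_1\supsetneq I_2\supsetneq\dots\supsetneq I_g\ne\emptyset$. The number
\[
\theta\;=\;\sum_{\nu_j>\nu_h}\epsilon_js_{jh}\,c_{jh}\;+\sum_{\nu_j=\nu_h,\ j\ne h}\epsilon_js_{jh}\max(0,c_{jh})
\]
depends on $\nu$ only through this flag.

\begin{lemma}\label{LemKernel}
If all $|X_{I,J}(\ell)|<1$, then~\eqref{SJ} converges absolutely and
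\[
S_J(\rho,\sigma|\ell)\;=\;\frac{(-1)^{|J|}}{(2i)^r}\sum_{I_1\supsetneq\dots\supsetneq I_g}e^{\pi i\theta}\,\prod_{a=1}^g\frac{X_{I_a,J}(\ell)}{1-X_{I_a,J}(\ell)}\,.
\]
\end{lemma}

\begin{proof}
Since $|c_{jh}|\le1$, the maximum in~\eqref{pj} equals $\nu_j-\nu_h+c_{jh}$ if $\nu_j>\nu_h$, and vanishes if $\nu_j<\nu_h$. Hence $\e(\ell\cdot k[\nu])\prod_je^{\pi i\epsilon_jp_j}=e^{\pi i\theta}\prod_aX_{I_a,J}^{N_a}$, and we sum over the $N_a$.
\end{proof}

We take this finite sum as the definition of $S_J$ for all $k$ and~$\ell$.

\section{Splitting the integral over the marked points}\label{Sec:Points}

\noindent For $\tau,\tit\in\HH$ define
\begin{equation}\label{B}
B(\tau,\tit|\ell)\;=\;\sum_J\sum_{\rho,\sigma}P(\rho,\tau|\ell+k_J)\;S_J(\rho,\sigma|\ell+k_J)\;\tilde P(\sigma,\tit|-\ell-k_J).
\end{equation}
Let $\D=\{\tau\in\HH:|\re\tau|\le1,\ |\tau\pm\frac12|\ge\frac12\}$, the union of the ideal triangles with vertices $0,\pm1,\infty$. The goal of this section is the following statement.

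\begin{prop}\label{PropFibre}
Let $k\in\U$.
\begin{itemize}
\item[(a)] The function $B$ is entire in $\ell$ and locally bounded on $\U\times\C^d$.
\item[(b)] The integral $F(\tau,\tit)=\int_{\R^d}B(\tau,\tit|\ell)\,d\ell$ is holomorphic on $\HH^2$, and $F(\tau,-\bar\tau)=I(\tau)$.
\item[(c)] For $\tau,\tit\in\D$ and $\ell\in\R^d$ we have $|B|\le e^{C(H(\tau)+H(\tit))-|\ell|}$, where $C$ is uniform on bounded subsets of~$\U$.
\end{itemize}
\end{prop}

\subsection{The double integrand}

We first fix a branch of $\phi\tilde\phi$ away from the locus where the two sets of points are complex conjugate. For $0<\im z<y$ let
\[
\Sigma(z,\tau)\;=\;\sum_{a\ge0}\log\big(1-q^a\e(z)\big)+\sum_{a\ge1}\log\big(1-q^a\e(-z)\big).
\]
Then $\Sigma(\tau-z,\tau)=\Sigma(z,\tau)$ and $\vt(z,\tau)=i\exp(\pi i\tau/6-\pi iz+\Sigma(z,\tau))$. Put $T=\tau+\tit$. For real $\xi,x$ and $0<u<1$ define
\[
g(u,\xi,x)\;=\;\frac{\pi iT}6-\pi i(\xi-x+uT)+\Sigma(\xi+u\tau,\tau)+\Sigma(-x+u\tit,\tit).
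\]
Extend $g$ to all $u\notin\Z$ by requiring $g+\pi i(\xi-x+uT)^2/T$ to be $1$-periodic in~$u$. Then $g$ is a logarithm of $\vt(\xi+u\tau,\tau)\,\vt(x-u\tit,\tit)$. It is invariant under $(\xi,x)\mapsto(\xi+1,x+1)$ and, by the symmetry of $\Sigma$, under $(u,\xi,x)\mapsto(-u,-\xi,-x)$. It is real if $\tit=-\bar\tau$ and $\xi=x$.

For $\xi\notin\Z$ we have $\log(1-\e(\xi))=\log|2\sin\pi\xi|+\pi i(\xi-\lfloor\xi\rfloor-\frac12)$. This gives the one-sided limits
\begin{equation}\label{jump}
g(\pm0,\xi,x)\;=\;L(\xi,\tau)+L(x,\tit)\mp\pi i\big(\lfloor\xi\rfloor-\lfloor x\rfloor\big)\qquad(\xi,x\notin\Z).
\end{equation}
Moreover $\re\Sigma$ and $|\im\Sigma|$ are at most $\pi/(1-|q|)$. So for $0<|u|<1$
\begin{equation}\label{gbound}
\re g\le C\big(H(\tau)+H(\tit)\big),\qquad|\im g|\le\pi|\xi-x|+C\big(H(\tau)+H(\tit)+|\re T|\big).
\end{equation}

Now let $u,\xi,x\in\R^r$, put $z=\xi+u\tau$ and $w=x-u\tit$, and define
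\[
\Psi(u,\xi,x|\ell)\;=\;R(z,\tau,\ell)\,\tilde R(w,\tit,-\ell)\;e^{\pi iT\ell^2}\,\e(\ell\cdot k[z-w])\prod_{j<h}e^{-s_{jh}\,g(u_{jh},\xi_{jh},x_{jh})}.
\]
This is a branch of $\phi(z,\tau|\ell)\,\tilde\phi(w,\tit|-\ell)$, and it is invariant under $(\xi_j,x_j)\mapsto(\xi_j+1,x_j+1)$. By~\eqref{square},
\[
\pi iT\ell^2+2\pi i\,\ell\cdot k[z-w]\;=\;\pi iT\Big(\ell+\frac{k[z-w]}T\Big)^2-\frac{\pi i}T\sum_{j<h}s_{jh}(z_{jh}-w_{jh})^2 .
\]
Together with the periodicity of $g$ and (R2), this gives
\begin{equation}\label{shift}
\Psi(u+\mathbf 1_J,\xi,x|\ell)\;=\;\Psi(u,\xi,x|\ell+k_J).
\end{equation}

\subsection{Proof of Proposition~\ref{PropFibre}}

Let $f$ be an increasing diffeomorphism of $\R$ with $f(0)=0$ and $f(x+1)=f(x)+1$, and let $\Lambda\ge0$. We integrate the form $\omega=(2i)^{-r}\,\Psi\,\bigwedge_j(dz_j\wedge dw_j)$ over the chain
\begin{equation}\label{chain}
\xi_j\;=\;f(x_j)+\Lambda\,u_j(1-u_j),\qquad u\in[0,1]^r,\quad x\in(\R/\Z)^r,
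\end{equation}
oriented by $\bigwedge_j(du_j\wedge dx_j)$. The result is
\begin{equation}\label{Bf}
B_{f,\Lambda}(\ell)\;=\;(2i)^{-r}\int_{[0,1]^{2r}}\Psi\;\prod_{j=1}^r\big(\Lambda(1-2u_j)+\tau+f'(x_j)\,\tit\big)\,du\,dx\,.
\end{equation}

The pull-back of $\omega$ to any smooth family of such chains is $C^1$ and closed. Indeed, if $u_{jh}\in\Z$ then $\xi_{jh}=f(x_j)-f(x_h)$. This number has the same integer part as $x_{jh}$, and it is an integer only if $x_{jh}$ is. By~\eqref{jump}, therefore, $g$ has no jump on the chain. Away from the collisions, where $u_{jh}$ and $x_{jh}$ are both integers, $\omega$ is thus locally the pull-back of a holomorphic form of top degree in $(z,w)$. At the collisions $\Psi$ and its first derivatives tend to $0$, by (R1), \eqref{gbound} and the inequality $\re s_{jh}<-N-2$.

\smallskip
\emph{Step 1: changing $f$.} For fixed $\tau$ and $\tit$ the function $\Psi$ is entire in $\ell$, with Gaussian decay when $\im\ell$ is bounded. By~\eqref{shift} and a shift of contour, $\int_{\R^d}\Psi\,d\ell$ is $1$-periodic in every~$u_j$. For $\Lambda=0$ the form $\int\omega\,d\ell$ therefore lives on the closed manifold $(\R/\Z)^{2r}$. Stokes's theorem, applied to the linear path from the identity to $f$, gives
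\begin{equation}\label{step1}
\int_{\R^d}B_{f,0}(\ell)\,d\ell\;=\;\int_{\R^d}B_{{\rm id},0}(\ell)\,d\ell\,.
\end{equation}
By~\eqref{Bf} the right-hand side is holomorphic in $(\tau,\tit)$. For $\tit=-\bar\tau$ we have $w=\bar z$ and $T/2i=y$, so it equals $I(\tau)$.

\smallskip
\emph{Step 2: shearing.} Now fix $\ell\in\C^d$ and $f$, and let $\Lambda$ vary. On a boundary face $u_j\in\{0,1\}$ both $z_j$ and $w_j$ depend on $x_j$ alone, so $dz_j\wedge dw_j=0$ there. By Stokes's theorem $B_{f,\Lambda}(\ell)$ is independent of~$\Lambda$. We denote it by $B_f(\ell)$.

Suppose that $\im(\ell\cdot k_j)$ is sufficiently large for all $j\le r$. Such $\ell$ form a non-empty open set, since $k_1,\dots,k_r$ are independent. By (R1) and~\eqref{gbound}, the factor $\e(\ell\cdot k[z-w])$ then dominates, and
\begin{equation}\label{decay}
|\Psi|\;\le\;C\,e^{-(\xi_1+\dots+\xi_r)}\qquad(u,x\in[0,1]^r,\ \xi_j\ge0).
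\end{equation}
We let $\Lambda\to\infty$ in~\eqref{Bf}. The integral $\int_0^1e^{-\Lambda u(1-u)}du$ tends to~$0$, while $\int_0^1\Lambda|1-2u|\,e^{-\Lambda u(1-u)}du\le2$. So only the term $\prod_j\Lambda(1-2u_j)$ of the product survives.

Cut the $u$-cube into $2^r$ pieces according to the set $J=\{j:u_j>\frac12\}$. On each piece use the variables $v_j=\Lambda u_j(1-u_j)\in(0,\Lambda/4)$, so that $\Lambda(1-2u_j)\,du_j$ becomes $\epsilon_j\,dv_j$. By~\eqref{shift} we may replace $(u,\ell)$ by $(u',\ell+k_J)$, where $u'=u-\mathbf 1_J$. For fixed $v$ we have $u'\to0$, the sign of $u'_j$ is $\epsilon_j$, and $|u_j'|$ is an increasing function of $v_j$, the same for all~$j$.

Put $v_n=0$ and $d_{jh}=\lfloor\xi_{jh}\rfloor-\lfloor x_{jh}\rfloor$, so that $d_{hj}=-d_{jh}$ almost everywhere. If $v_j>v_h$, then $u'_{jh}$ has sign $\epsilon_j$, and $d_{jh}\ge0$ because $\xi_{jh}>f(x_j)-f(x_h)$. By~\eqref{jump} the pair $\{j,h\}$ contributes the phase $\exp(\pi i\epsilon_js_{jh}d_{jh})$ in the limit. The total phase is therefore $\prod_{j\le r}e^{\pi i\epsilon_jp_j}$ with
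\begin{equation}\label{pj2}
p_j\;=\;\sum_{h\ne j}s_{jh}\max(0,d_{jh}).
\end{equation}
By~\eqref{decay} and dominated convergence,
\begin{equation}\label{step2}
B_f(\ell)\;=\;\sum_J\int\limits_{\substack{0<x_j<1\\ \xi_j>f(x_j)}}\phi(\xi,\tau|\ell+k_J)\;\tilde\phi(x,\tit|-\ell-k_J)\,\prod_{j=1}^r\frac{\epsilon_je^{\pi i\epsilon_jp_j}}{2i}\;d\xi\,dx\,.
\end{equation}

\smallskip
\emph{Step 3: degenerating $f$.} Let $f$ run through a sequence with $f(x)\to1$ for $0<x<1$. The integrand of~\eqref{step2} does not depend on $f$, and the domain tends to $\{0<x_j<1,\ \xi_j>1\}$. Up to a null set this is the disjoint union of the products $(\Delta_\rho+\nu)\times\Delta_\sigma$ with $\nu\in\Z_{\ge1}^r$. On such a product $d_{jh}=\nu_j-\nu_h+c_{jh}$, so that~\eqref{pj2} is the constant~\eqref{pj}. By~\eqref{perx} and~\eqref{SJ}, $B_f(\ell)$ tends to $B(\tau,\tit|\ell)$ on our open set of~$\ell$.

On the other hand $\int_0^1f'=1$. Formula~\eqref{Bf} with $\Lambda=0$ therefore gives, for all $\ell\in\C^d$ and all $f$,
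\begin{equation}\label{supbound}
|B_f(\ell)|\;\le\;\big(|\tau|+|\tit|\big)^r\sup_{u,\xi,x\in[0,1]^r}|\Psi(u,\xi,x|\ell)|\,.
\end{equation}
By Vitali's theorem the entire functions $B_f$ converge everywhere to an entire function, which must be $B$. The bound~\eqref{supbound} passes to $B$, and this proves~(a). Dominated convergence in~\eqref{step1} proves~(b).

Finally let $\tau,\tit\in\D$ and $\ell\in\R^d$, and put $Y=\im T$. By (R1) and~\eqref{gbound} the right-hand side of~\eqref{supbound} is at most
\[
\exp\Big(C\big(H(\tau)+H(\tit)\big)-\pi Y|\ell|^2+C(1+Y)|\ell|\Big).
\]
Since $Y+1/Y\le H(\tau)+H(\tit)$, part~(c) follows from~\eqref{elem}.\qed

\section{Splitting the integral over the modulus}\label{Sec:Modulus}

\subsection{Haberland's formula}

The next lemma is equation~(1.1) of~\cite{BCEHM}. We prove it under the hypotheses that we need, by the classical argument for cusp forms (cf.~\cite{Hab,KZ}).

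\begin{lemma}\label{LemHab}
Let $\Phi$ be holomorphic on $\HH^2$ and $O(e^{-H(\tau)-H(\tit)})$ on $\D^2$. Suppose that $y^2\,\Phi(\tau,-\bar\tau)$ is invariant under $\mathrm{SL}_2(\Z)$. Then
\[
\int_\F\Phi(\tau,-\bar\tau)\,d^2\tau\;=\;\frac1{12i}\int_0^\infty\!\!\int_0^\infty\big(\Phi(it+1,it')-\Phi(it-1,it')\big)\,dt\,dt'.
\]
\end{lemma}

\begin{proof}
The form $\Omega=\Phi(\tau,-\bar\zeta)\,d\tau\,d\bar\zeta$ is holomorphic in $\tau$ and antiholomorphic in $\zeta$, so it is determined by its values at $\zeta=\tau$. It is therefore invariant under the diagonal action of $\mathrm{SL}_2(\Z)$. For $a,b\in\{0,\pm1,\infty\}$ let $[a|b]$ be the integral of $\Omega$ with $\tau$ running from $\infty$ to $a$ and $\zeta$ from $\infty$ to~$b$.

The ideal triangle with vertices $\infty,0,1$ consists of three fundamental domains. Apply Stokes's theorem on it to the $1$-form $\big(\int_\infty^\zeta\Phi(\tau,-\bar\zeta)\,d\tau\big)\,d\bar\zeta$. The area integral is $-6i\int_\F\Phi\,d^2\tau$. An edge from $a$ to $b$ contributes $[a|b]-[a|a]$, plus the integral of $\Omega$ over the pairs of points of the edge in which $\tau$ precedes~$\zeta$. Some element of $\mathrm{SL}_2(\Z)$ reverses the edge, so the latter integral is half of the integral over all pairs. The edge thus contributes
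\[
\tfrac12\big([a|b]-[b|a]+[b|b]-[a|a]\big).
\]
The three edges add up to $\frac12([0|1]-[1|0])$. It remains to note that $[0|1]=[-1|0]$ by translation invariance, and that $[\pm1|0]=\iint\Phi(it\pm1,it')\,dt\,dt'$.
\end{proof}

\subsection{Proof of Theorem B}

Let $\B$ be a ball that meets $\U$, and suppose first that $k\in\B\cap\U$. Put
\[
\Phi(\tau,\tit)\;=\;\eta(\tau)^{2\mu}\,\eta(\tit)^{2\mu}\,(T/i)^\mu\,F(\tau,\tit).
\]
By Proposition~\ref{PropFibre}(b), $\Phi(\tau,-\bar\tau)$ is the integrand of~\eqref{Acl2}. The set $\D$ approaches the boundary of $\HH$ only inside four cusp sectors, so $\eta=O(e^{-cH})$ on it. By Proposition~\ref{PropFibre}(c), Lemma~\ref{LemHab} applies for all $\mu$ beyond a bound depending only on~$\B$.

Now write $(T/i)^\mu$ as the integral of $e^{\pi iT\lambda}$ over the extra $-2\mu$ dimensions. With absolute values inserted, this integral is bounded by a power of $H(\tau)+H(\tit)$. So the same estimate justifies Fubini's theorem, and we obtain
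\begin{equation}\label{AXi}
\Acl\;=\;\frac16\int\Xi\;d^D\ell\,,
\end{equation}
where
\begin{equation}\label{Xi}
\Xi\;=\;\sum_\pm\frac{\pm1}{2i}\int_0^\infty\!\!\int_0^\infty\eta(it\pm1)^{2\mu}\,\eta(it')^{2\mu}\,e^{\pi i(it+it'\pm1)\lambda}\,B(it\pm1,it'|\ell)\,dt\,dt'.
\end{equation}
The kernels in~\eqref{B} do not depend on $\tau$ or $\tit$. Away from their poles we may therefore integrate term by term, using Lemma~\ref{LemCyl}. By~\eqref{pertau}, the shifts by $\pm1$ multiply the terms indexed by $J$ by $\exp(\pm\pi i((\ell+k_J)^2+\lambda+m^2))$. Hence
\begin{equation}\label{XiW}
\Xi\;=\;\sum_JW_J(\ell+k_J).
\end{equation}
This proves~\eqref{mainB} on $\B\cap\U$.

It remains to continue the right-hand side in~$k$. By Lemmas~\ref{LemCyl} and~\ref{LemKernel}, the function $b^2B$ is meromorphic on $\B\times\C^d$, and it becomes holomorphic after multiplication by
\[
Q\;=\;\prod_{I,J}\big(1-X_{I,J}(\ell+k_J)\big).
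\]
The zero set of $Q$ is a union of hypersurfaces of the form $\ell\cdot k_I+q(k)=0$, with $q$ a polynomial. Since $d\ge2$, each of these is irreducible in $\K\times\C^d$, and each meets $\U\times\C^d$. By Proposition~\ref{PropFibre}(a), none of them is a polar component of the meromorphic function $B$ on $\K\times\C^d$. Therefore $b^2B$ is holomorphic on $\B\times\C^d$.

Next we estimate it. For $k\in\B$ and $|\im\ell|\le2$, the functions $X_{I,J}(\ell+k_J)$ and $e^{\pm\pi i(\ell+k_J)^2}$ are $O(e^{C|\ell|})$. Taking $c$ large in Lemma~\ref{LemCyl}, we get
\begin{equation}\label{QB}
\big|Q\,b^2\,B(it\pm1,it'|\ell)\big|\;\le\;e^{C(H(it)+H(it'))-|\ell|}.
\end{equation}
To divide by $Q$, assume that all $k_I\ne0$, and choose $v\in\C^d$ with $|v|\le1$ and all $v\cdot k_I\ne0$. On the line $\ell+\zeta v$ each factor of $Q$ has the form $1-e^{\alpha\zeta+\beta}$, where $\alpha\ne0$ does not depend on~$\ell$. Thus $Q$ has boundedly many zeros in $|\zeta|\le2$. Some circle $|\zeta|=\varrho$ with $\frac12\le\varrho\le1$ stays a fixed distance away from them, and on it $|Q|$ is bounded below independently of $\ell$, locally uniformly in~$k$. By the maximum principle, \eqref{QB} holds without the factor $Q$ for $|\im\ell|\le1$, up to a constant factor that is locally bounded in~$k$. The constant $C$ in the exponent is unchanged.

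For $\mu$ large in terms of $\B$, the integrals~\eqref{Xi} and~\eqref{AXi}, multiplied by $b^2$, therefore converge absolutely and locally uniformly wherever all $k_I\neq0$. They define a holomorphic function there. The excluded set has codimension $d\ge2$, so this function extends to $\B$, and we have the meromorphic continuation of $\Acl$. Near a regular point the same estimates hold without $b$. So~\eqref{AXi} and~\eqref{XiW} remain valid there, and $\Xi$ is holomorphic in $|\im\ell|<1$.\qed

\subsection{Proof of Theorem A}

The estimates just proved let us move the contour in~\eqref{mainB} to $\im\ell=\varepsilon$. Since $k$ is real, on this contour $|X_{I,J}|=e^{-2\pi\varepsilon\cdot k_I}<1$. The kernels $S_J$ are therefore bounded, and by Section~\ref{SSec:Cyl} each $W_J(\ell+k_J)$ is separately integrable. We translate the term indexed by $J$ by the real vector $-k_J$ and use $\sum_JS_J=S$.\qed

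\section{Modular graph functions and the four-graviton amplitude}

\noindent In this section $R=\tilde R=1$ and $d=2n+2$, so $N=\kappa=0$. Let $G(z,\tau)=-\log|\vt(z,\tau)|^2+2\pi(\im z)^2/y$ be the Green's function of the torus. Performing the Gaussian integral and using~\eqref{square}, we find
\begin{equation}\label{MGF}
\Acl\;=\;2^{-n-1}\int_\F\big(2y|\eta|^4\big)^\mu\;\mathrm{Av}_z\Big(\exp\sum_{j<h}s_{jh}\,G(z_{jh},\tau)\Big)\,\frac{d^2\tau}{y^2}\,,
\end{equation}
where $\mathrm{Av}_z$ is the average over the positions of the points. The pair $(1,1)$ is modular because $G$ is modular invariant. The Taylor coefficients of the average in the $s_{jh}$ are, up to factorials, the modular graph functions of all graphs on $n$ vertices.

If $\re s_{jh}<2/n$ for all $j<h$, then the cylinder integrals converge, and so does~\eqref{MGF} for large~$\mu$. On this set~\eqref{MGF} agrees with the continuation from $\U$. Indeed, the conditions on the $s_{jh}$ are convex and paths of invertible Gram matrices lift to $\K$, so every point of the set can be joined to $\U$ inside it.

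\subsection{Removing the regulator}

For this integrand $\mu$ does not have to be large.

\begin{thm}\label{ThmSmall}
Let $R=\tilde R=1$ and $d=2n+2$.
\begin{itemize}
\item[(a)] Let $k$ and $\varepsilon$ be as in Theorem~A, with all $s_{jh}<2/n$. Then~\eqref{main} holds whenever $m>|\varepsilon|$, and~\eqref{MGF} converges. The integral~\eqref{MGF} at $m=0$, finite or not, is the limit of the right-hand side of~\eqref{main} as $m$ and $\varepsilon$ tend to $0$ with $m>|\varepsilon|$.
\item[(b)] For every $\mu>0$, formula~\eqref{mainB} holds for all sufficiently small $k\in\K$ with $k_J\ne0$ for $J\neq\emptyset$.
\end{itemize}
\end{thm}

\begin{proof}
(a) We have $\eta^{2\mu}\prod\vt^{-s_{jh}}=\eta^{12m^2}\prod(\vt/\eta^2)^{-s_{jh}}$. Let $0<x<1$. For $t\ge1$ the function $\vt(x,it)/\eta(it)^2$ is comparable to $\sin\pi x$. For $t\le1$, by modularity, it is comparable to
\[
t\;e^{\pi x(1-x)/t}\,\big(1-e^{-2\pi x/t}\big)\big(1-e^{-2\pi(1-x)/t}\big).
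\]
By~\eqref{square}, the sum $\sum_{j<h}s_{jh}|x_{jh}|(1-|x_{jh}|)$ is the variance of the $\R^d$-valued function $v\mapsto\sum_{x_j<v}k_j$ on $(0,1)$, so it is non-negative. Consequently, for $\im\ell=\pm\varepsilon$,
\[
\big|\eta(it)^{2\mu}P(\rho,it|\ell)\big|\;\le\;C\,H(it)^C\exp\big(-\pi m^2H(it)-\pi t(|\re\ell|^2-|\varepsilon|^2)\big).
\]
Use $\pi tX^2+\pi m^2/4t\ge\pi mX$ with $X^2=|\re\ell|^2+\lambda$. This shows that $\Aop$ and its derivatives in $\lambda$ are $O(e^{-\pi mX})$, while the sine in~\eqref{main} is $O(e^{2\pi|\varepsilon|\,|\re\ell|})$. For complex $\mu$ the same bounds hold with $\re m^2$ in place of $m^2$. The right-hand side of~\eqref{main} is therefore holomorphic in the half-plane $\re m^2>|\varepsilon|^2$.

Since $2y|\eta|^4<1$ on $\F$, the integral~\eqref{MGF} is the Laplace transform in $\mu$ of a positive measure on $(0,\infty)$. By Theorem~A it equals the right-hand side of~\eqref{main} for large~$\mu$. By Landau's theorem it converges in the whole half-plane, and the equality persists there. The last assertion follows by monotone convergence.

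(b) Let $|k|$ and $|\im\ell|$ be at most a small number~$\delta$. The product formula for $\vt$ gives
\[
|P(\rho,it|\ell)|\;\le\;C\exp\big(C\delta^2H(it)+C\delta|\ell|-\pi t|\ell|^2\big),
\]
and the same bound holds with $\ell+k_J$ in place of $\ell$ on the left if $\pi$ is replaced by $\pi/2$. All other factors in $QB$ are $O(e^{C\delta|\ell|})$. We divide by $Q$ as in the proof of Theorem~B, now with $|v|\le\delta$. Since $\eta(it)^{2\mu}=O(e^{-c\re\mu\,H(it)})$, the integral~\eqref{AXi} converges absolutely and is holomorphic in $\mu$ for $\re\mu>C'\delta^2$. The same holds for~\eqref{MGF}, in which the average is $O(e^{C\delta^2y})$. The two functions agree for large real~$\mu$, and hence throughout.
\end{proof}

For $n=4$, $k_j^2=0$ and $\mu=0$, the integral~\eqref{MGF} is the Type~II four-graviton amplitude with its kinematic prefactor removed. It converges for purely imaginary $s_{jh}$, and is defined elsewhere by analytic continuation~\cite{DP95}. For such $s_{jh}$ the integral~\eqref{MGF} is holomorphic for $\re\mu>0$ and continuous for $\re\mu\ge0$. So the physical amplitude is the value at $\mu=0$ of the continuation of~\eqref{mainB}, which is a bilinear form in six cylinder amplitudes.

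\subsection{The two-point case}\label{SSec:Two}

For $n=2$ write $k=k_1$ and $s=s_{12}=k^2$. There is a single open string amplitude, and the kernel is
\[
S(\ell)\;=\;\sum_{\nu\ge1}\e(\nu\,\ell\cdot k)\,\sin\pi\nu s\;=\;\frac{-\sin\pi s}{4\,\sin\pi(\ell\cdot k+\frac s2)\,\sin\pi(\ell\cdot k-\frac s2)}\,.
\]
Let $D_l(\tau)=\mathrm{Av}_z(G(z,\tau)^l)$ be the two-point modular graph functions, whose leading terms at the cusp are the subject of~\cite{ZZ}. Theorem~\ref{ThmSmall}(a) gives a double copy formula for their integrals over moduli space.

\begin{cor}
Let $k\in\R^6$ with $0<s=k^2<1$, let $\mu>s$, and put $m^2=(\mu-s)/6$ and $D=6-2\mu$. If $\varepsilon\cdot k>0$ and $|\varepsilon|<\min(1,m)$, then
\begin{multline*}
\int_\F\big(2y|\eta|^4\big)^\mu\sum_{l\ge0}D_l(\tau)\frac{s^l}{l!}\;\frac{d^2\tau}{y^2}\\
=\;-\frac13\int\limits_{\im\ell=\varepsilon}\frac{\sin\pi s\;\sin\pi(\ell^2+m^2)}{\sin\pi(\ell\cdot k+\frac s2)\,\sin\pi(\ell\cdot k-\frac s2)}\;\Aop(\ell)\,\Aop(-\ell)\;d^D\ell\,,
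\end{multline*}
where $\ell^2$ includes $\lambda$ as in~\eqref{main}.
\end{cor}

This example also shows why Theorem~B is needed. For a complex null vector $k\ne0$ the kernel $S$ vanishes identically, although $\Acl>0$. The two kernels $S_\emptyset(\ell)$ and $S_{\{1\}}(\ell+k)$ do not vanish. They are negatives of each other, and their poles cancel in~\eqref{mainB}. It is the translation by $k$, which is no longer real, that cannot be undone term by term.

\section*{Appendix: correlators and cylinder amplitudes in string theory}

We recall how correlators arise, following~\cite{DP88}. The free bosons contribute polynomials in the elliptic functions $(\log\vt)''(z_{jh})$ and in the vectors
\[
\Pi_j\;=\;2\pi i\,\ell+\sum_{h\ne j}k_h\,(\log\vt)'(z_{jh}).
\]
These satisfy (R1) and (R2), by momentum conservation and the relation $(\log\vt)'(z+\tau)=(\log\vt)'(z)-2\pi i$. For example, massless bosonic strings with polarizations $\xi_j$ are described by $\eta^{2-d}$ times the multilinear part of
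\[
\exp\Big(\sum_j\xi_j\cdot\Pi_j-\sum_{j<h}\xi_j\cdot\xi_h\,(\log\vt)''(z_{jh})\Big).
\]
In the product of two such correlators, the integration over $\ell$ completes the derivatives of $\log\vt$ to derivatives of $G$ and adds contractions proportional to $1/y$. The result has weight $(n,n)$, which makes the pair modular. Worldsheet fermions summed over even spin structures, and current algebras, contribute further factors that are elliptic and independent of~$\ell$. If the closed string integrand is a finite sum of products $\phi\tilde\phi$ and only the sum is modular, our proofs apply unchanged, each summand having its own value of~$\kappa$.

At $\ell=0$ and $\mu=0$ the integral~\eqref{Aop} is the planar one-loop open string amplitude with ordering $\rho$, up to the usual rescaling of the string tension. For general $\ell$ it is the loop integrand in the closed string channel, as in~\cite{St1}. To see the relation with the open string channel, take $R=1$. The Fourier transform in $\ell$ of the factor $e^{-\pi t\ell^2}\e(\ell\cdot k[x])$ is $t^{-d/2}\exp(-\pi(p+k[x])^2/t)$, which is the Schwinger form of a loop with momentum $p$ and proper time $\pi/t$. Theorems~A and~B therefore recover the complete closed string amplitude from the ordinary planar loop integrands of the open string.

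\end{document}
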